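# Online Ramsey numbers: Short odd cycles versus long cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** The online Ramsey number $\tilde r(C_k,C_n)$ is the number of rounds that Builder needs to force a red $C_k$ or a blue $C_n$, when he picks edges one at a time and Painter colors each of them immediately. Adamski, Bednarska-Bzdęga and Blažej proved that it is at most $3n+o(n)$ for fixed odd $k$, and conjectured that this is asymptotically tight. We disprove the conjecture for every odd $k$ and also raise the lower bound: for odd $k\ge3$ and $n\ge 8k$,
$$\tfrac{19}{7}n-O(\sqrt n)\le \tilde r(C_k,C_n)\le \tfrac{11}{4}n+O(\sqrt n+k).$$

## 1 Introduction

The online Ramsey game goes back to Beck [3]. A round consists of Builder picking an edge of the infinite complete graph and Painter making it red or blue. The online Ramsey number $\tilde r(H_1,H_2)$ is the least number of rounds within which Builder can guarantee a red $H_1$ or a blue $H_2$.

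For a short red cycle and a long blue cycle, the answer depends on the parity of the short one. If $k$ is even and fixed, then $\tilde r(C_k,C_n)=2n+O(1)$. The lower bound is due to Cyman, Dzido, Lapinskas and Lo [5], and the upper bound to Adamski, Bednarska-Bzdęga and Blažej [2]. If $k$ is odd and $n\ge 8k$, then
$$(\varphi+1)n-2\varphi+1\le \tilde r(C_k,C_n)\le 3n+\log_2 n+50k,$$
where $\varphi\approx1.618$ is the golden ratio. Here the lower bound was proved by Adamski and Bednarska-Bzdęga [1] and the upper bound in [2]. The recent paper of Beilis and Curbelo [4] lists both as the best known. It was conjectured in [2] that $\tilde r(C_k,C_n)=3n+o(n)$ for every fixed odd $k\ge3$.

Our first theorem shows that the conjecture fails for every $k$. All implied constants in this paper are absolute.

**Theorem 1.** *If $k\ge3$ is odd and $n\ge 8k$, then $\tilde r(C_k,C_n)\le \frac{11}{4}n+O(\sqrt n+k)$.*

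The second shows that the constant $11/4$ cannot be lowered by more than $1/28$.

**Theorem 2.** *If $k\ge 3$ is odd and $H$ is a connected graph on $n$ vertices, then $\tilde r(C_k,H)\ge e(H)+\frac{12}{7}n-O(\sqrt n)$.*

Thus, for odd $k=o(n)$,
$$(2.714\ldots-o(1))\,n\le \tilde r(C_k,P_n)\le\tilde r(C_k,C_n)\le (2.75+o(1))\,n .$$
We do not determine the exact constant.

Both proofs concern colorings with two sides, blue inside the sides and red between them. These are the *red-bipartite* colorings of [1], where attaching new vertices to a chosen side is also analyzed. From [2] we take wish triangles, icicle paths and the idea of storing a red matching. Our Builder threatens to complete the cycle on either side, and delays the choice until one of them is cheap.

Section 2 collects the results we quote. Section 3 shows how Builder finishes when Painter abandons the two-sided pattern. Theorems 1 and 2 are proved in Sections 4 and 5.

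## 2 Preliminaries

The *host graph* consists of the edges colored so far, and a vertex is *free* if it meets none of them. A *line forest* is a union of disjoint paths, where one-vertex paths are allowed. "Disjoint" always means vertex disjoint.

We let Builder select an edge that is already colored, in which case it keeps its color. This does not affect $\tilde r$. In Sections 2–4 the integer $k\ge3$ is odd, and we assume that Painter never completes a red $C_k$.

Following [2], a *wish triangle* is a triangle with an odd number of red edges. We quote three tools from that paper.

**Lemma 3** ([2]).

(a) *If $n>3k-3$ and there is a blue cycle of length between $n$ and $3n$, then Builder can force a blue $C_n$ within $3k+10$ rounds.*

(b) *Within $2d$ rounds, using only free vertices, Builder can force a blue line forest with $d$ vertices and at most $k$ components.*

(c) *Let a wish triangle $T$ and blue paths $P,Q$, each on $\lfloor k/2\rfloor$ vertices, be pairwise disjoint. Let $p$ be an endpoint of $P$ and $q$ an endpoint of $Q$. Within $k+4$ rounds Builder can force a blue path from $p$ to $q$ inside $V(P\cup Q\cup T)$.*

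**Observation 4.** *Given a cycle of length $\ell$ with an odd number of red edges, Builder can force a wish triangle on its vertices within $\ell$ rounds.*

*Proof.* He selects all chords at one vertex. Each chord lies in two of the resulting triangles and each edge of the cycle in one. Hence some triangle has an odd number of red edges. ∎

## 3 Finishing with two wish triangles

Two wish triangles let Builder finish at a cost of two rounds per missing vertex. We show that a red matching lowers this cost. The first lemma trades vertices between red and blue paths, in the manner of Grytczuk, Kierstead and Prałat [6] and of the path-joining argument in [2].

**Lemma 5.** *Given a blue line forest with $v$ vertices and $m$ components, Builder can force within $O(m+k)$ rounds a blue line forest with at least $v-m-k$ vertices and at most two components. He uses only the given vertices and free ones.*

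*Proof.* Builder keeps a red path $R$ on at most $k-1$ vertices, disjoint from the blue paths. Whenever $R$ is empty, he restarts it at a free vertex. While there are at least three blue paths, he takes endpoints $x_1,x_2,x_3$ of three of them and makes one of the following steps.

- If $R$ has fewer than $k-1$ vertices, he joins its last vertex $z$ to $x_1$ and $x_2$. If both edges are blue, he removes $z$ from $R$ and merges two blue paths through it. Otherwise he moves a red neighbor $x_i$ from its blue path to the end of $R$.
- If $R$ has $k-1$ vertices, he joins both its ends to $x_1,x_2,x_3$. Each $x_i$ receives a blue edge, so some end has two blue neighbors among them. He removes this end from $R$ and merges two blue paths through it.

There are at most $m$ merges, and only merges shorten $R$. Hence at most $m+k$ vertices are moved to $R$. Each step takes at most six rounds. ∎

The next lemma adapts the icicle paths of [2].

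**Lemma 6.** *Given a red matching with $q$ edges and an integer $d\ge2q$, Builder can force within $2d-q/3$ rounds a blue line forest with $d$ vertices and at most $2k$ components. He uses only vertices of the matching and free ones.*

*Proof.* Builder maintains a red path $v_1\dots v_a$, the *spine*, and $a$ disjoint blue paths, the *icicles*, the $i$-th of which ends in $v_i$. Initially $a=0$.

Let $w$ be an endpoint of a further blue path $P$. To *offer* $w$ means to select $wv_a$. If the answer is blue, the icicle of $v_a$ is merged into $P$ and $v_a$ leaves the spine. If it is red, $w$ is appended to the spine with icicle $P$. If the spine is empty, $w$ is appended at once, and we count this as a red answer.

Builder processes the matching edges $xy$ in turn, with $a\le k-1$ before each of them. He offers $x$ as a one-vertex path. If the answer is blue, then $x$ is still an endpoint and he offers it again.

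1. Suppose one of these offers is answered red. He then appends $y$ too, with a one-vertex icicle. If now $a=k+1$, then the first answer was red, so $v_k=x$ has a one-vertex icicle. He selects $v_1v_k$, which must be blue, passes the icicle of $v_1$ to $v_k$, and removes $v_1$ from the spine. If $a=k$, possibly after this step, he does the same with $v_k=y$.
2. Suppose both answers are blue. He discards $y$ and keeps offering an endpoint of the current path until an answer is red.

Let $B$ and $R$ count the blue and red answers, and consider the score $B-R+\frac23a$. A blue answer shortens the spine, so it raises the score by $\frac13$. A red answer lowers the score by $\frac13$, and appending $y$ raises it by $\frac23$. Each matching edge produces exactly one red answer, together with the appending of $y$ or at least two blue answers. Hence the final score is at least $q/3$.

At the end the icicles have $V=B+a\le2q$ vertices, and at most $B+R\le 2V-q/3$ rounds were played. Lemma 3(b) supplies the other $d-V$ vertices. ∎

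**Lemma 7.** *Let $n\ge8k$. Suppose the host graph contains, pairwise disjoint, two wish triangles, a red matching with $q$ edges, and a blue line forest with $v$ vertices and $m$ components. If $d\ge0$ is an integer with $v+d\ge n$, then Builder can force a blue $C_n$ within*
$$2d-\tfrac13\min\{q,d/2\}+O(m+k)$$
*rounds.*

*Proof.* Builder applies Lemma 6 to $\min\{q,\lfloor d/2\rfloor\}$ matching edges to obtain $d+m+5k$ more vertices in blue paths. Lemma 5 then yields at most two blue paths with at least $n+2k$ vertices in total. He trims them to exactly $n+2k$ vertices.

Suppose there are two paths. If one has fewer than $k$ vertices, he drops it. Otherwise he joins them by applying Lemma 3(c) to terminal segments and the first triangle. Either way he loses fewer than $k$ vertices.

He then applies Lemma 3(c) to the second triangle and the two terminal segments of the remaining path. This gives a blue cycle of length between $n$ and $n+2k+6$, and Lemma 3(a) ends the game. ∎

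## 4 Short odd cycle vs long cycle

Builder *places* vertices on side 1 or side 2. An edge between placed vertices is *consistent* if it is blue and lies within a side, or is red and joins the two sides. New vertices are always placed so that the edges attaching them are consistent. A *test* is the selection of an edge between two vertices that are already placed. It *fails* if the edge is not consistent.

In Sections 4.1 and 4.2 we assume that no test fails. The goal there is to cover $N=8h$ vertices of one side by blue paths, where $h$ is a positive integer.

### 4.1 Operations

On side $j$ Builder keeps a blue *working path* with endpoint $u_j$, a blue *collecting path*, and a set of *loose* vertices. At the start each working path is a single vertex and the rest is empty. He also keeps a red matching on unplaced vertices, the *reserve*. He has five operations.

- **Probe($j$).** Join $u_j$ to a free vertex. If the edge is blue, it extends the working path. If it is red, the new vertex becomes loose on the other side.
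- **Link($j$).** Append a loose vertex of side $j$ to the collecting path of that side by a test.
- **Draw.** Select an edge $xy$ on two free vertices. If it is red, add it to the reserve. Otherwise select $u_1x$. If this edge is blue, extend the working path by $x,y$. If it is red, then $x,y$ lie on side 2; append them to its collecting path by one test.
- **Fork.** Remove an edge $xy$ from the reserve and join $y$ to a free vertex $z$. Put $w=y$ if $yz$ is red, and $w=x$ otherwise. Select $u_2w$. If it is blue, $w$ extends the working path and the other two vertices become loose on side 1. If it is red, $w$ becomes loose on side 1 and the other two become loose on side 2.
- **Absorb($j$).** Remove an edge $xy$ from the reserve and select $u_jx$. If it is blue, extend the working path by $x$. Otherwise $y$ lies on side $j$; test $u_jy$ and extend the path by $y$.

Let $q$ be the size of the reserve. Let $b_j$ be the number of vertices that the operations have added to paths of side $j$, and let $v_j$ be $b_j$ plus the number of loose vertices of side $j$. Let $t$ count the rounds. In $t$ we always charge two rounds for Absorb, and we charge for a test even when the collecting path is empty. Put
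$$s_j=v_j+q,\qquad f_j=t-v_j-b_j,\qquad g=t-2(b_1+b_2).$$
The operations change these counters as follows, with Probe(2) symmetric to Probe(1).

| Operation | $t$ | $q$ | $s_1$ | $s_2$ | $f_1$ | $f_2$ | $g$ |
|---|---|---|---|---|---|---|---|
| Probe(1), blue | 1 | 0 | 1 | 0 | −1 | 1 | −1 |
| Probe(1), red | 1 | 0 | 0 | 1 | 1 | 0 | 1 |
| Link(2) | 1 | 0 | 0 | 0 | 1 | 0 | −1 |
| Draw, red | 1 | 1 | 1 | 1 | 1 | 1 | 1 |
| Draw, blue then red | 3 | 0 | 0 | 2 | 3 | −1 | −1 |
| Fork, $u_2w$ blue | 2 | −1 | 1 | 0 | 0 | 0 | 0 |
| Fork, $u_2w$ red | 2 | −1 | 0 | 1 | 1 | 0 | 2 |

A Draw with two blue answers is recorded as two successive blue probes.

Call side $j$ *ready* if
$$v_j\le N\le s_j\qquad\text{and}\qquad f_j\le 6h.$$
As soon as a side is ready, Builder *completes* it: he links its $v_j-b_j$ loose vertices and then absorbs $N-v_j\le q$ reserve edges. This ends with $b_j=N$, and the final value of $t$ is
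$$t+(v_j-b_j)+2(N-v_j)=2N+f_j\le 22h=\tfrac{11}{4}N.$$
If side 1 becomes ready halfway through a Draw with two blue answers, he ignores the second vertex, at the cost of one unrecorded round.

### 4.2 Builder's strategy

Let $p$ be the number of Draws answered blue then red. Until a side is ready, Builder plays as follows.

**Stage I.** He performs Draw until $q+p=3h$.

**Stage II.** While $f_2<6h$, he performs Probe(1). Whenever a red answer makes $s_2>7h$, he links the new vertex at once, and we regard the probe and the link as one operation.

**Stage III.** If $s_2\le7h$ at the end of Stage II, he repeats Probe(2). Otherwise he repeats Fork.

The second assertion of the next lemma will allow a switch to Lemma 7 at any time.

**Lemma 8.** *Suppose Builder follows this strategy, possibly after an initial run of blue answers to Probe(1). Then some side becomes ready. Moreover, with $d=\max\{N-b_1-b_2,0\}$, we have*
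$$t+2d-\tfrac13\min\{q,d/2\}\le 22h \tag{1}$$
*at the start and after every operation, including those that complete a side.*

*Proof.* Once the first assertion is proved, we know that $t\le22h$ throughout, which gives (1) when $d=0$. When $d>0$ we have $t+2d=16h+g$, so it suffices to show that $g-\frac13\min\{q,d/2\}\le 6h$.

*Before Stage III.* Let $\lambda=\max\{s_2-7h,0\}$, which is the number of links made. The table gives
$$f_1=s_2+p+\lambda-b_1,\qquad f_2=s_1-p,\qquad g=s_2-\lambda-3p-b_1, \tag{2}$$
and also $s_1=q+b_1$ and $b_2=2p+\lambda$.

Up to the end of Stage I we have $s_2=q+2p\le6h$. If $s_2$ reaches $8h$ in Stage II, then side 2 is ready. Hence $s_2\le8h$ and $\lambda\le h$. If $s_1$ reaches $8h$, then $f_1=s_2+\lambda+p+q-8h\le4h$, so side 1 is ready. In particular, both stages are finite.

By (2), $g\le s_2-b_1-b_2$. So $g\le 6h$ unless we are in Stage II and $b_1+b_2<2h$. In that case $d/2>3h\ge q$, and
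$$g-\tfrac q3\le 7h-3p-\tfrac{3h-p}{3}\le6h .$$

*Stage III.* At its start $s_1,s_2<8h$, $q=3h-p$ and $f_2\ge6h$. Thus $s_1\ge6h+p$ and $b_1\ge3h+2p$, and (2) yields
$$f_1\le s_2+\lambda-3h,\qquad g\le4h. \tag{3}$$

Suppose first that $s_2\le7h$, so that $\lambda=0$. In this case let the symbols denote the values at the start of the stage. After $x$ blue and $y$ red answers, the counters $s_1,s_2,v_2,f_1,f_2,g$ have become
$$s_1+y,\quad s_2+x,\quad v_2+x,\quad f_1+x,\quad f_2+y-x,\quad g+y-x.$$
Put $x_0=\max\{8h-s_2,\,2h-p\}$ and $y_0=8h-s_1\le2h$. Then
$$
\begin{aligned}
f_1+x_0&\le\max\{5h,\ s_2-h\}\le 6h,\\
f_2+y_0-x_0&\le(8h-p)-(2h-p)=6h,\\
v_2+x_0&=\max\{8h-q,\ s_2-h\}\le 8h .
\end{aligned}
$$
If $y$ reaches $y_0$ first, side 1 is ready. If $x$ reaches $x_0$ first, side 2 is ready. Up to that moment $g+y-x\le 4h+y_0\le6h$.

Suppose now that $s_2>7h$. Then Stage II was not empty, so it ended with $f_2=6h$ and $s_1=6h+p$. Each Fork raises one of $s_1,s_2$ by one. Hence one of them reaches $8h$ within $(2h-p)+h=q$ Forks, and the reserve suffices. Forks preserve $f_2=6h$. They also preserve $f_1-s_2$, which is at most $-2h$ by (3). So the side that reaches $8h$ is ready. At most $h$ Forks end with a red answer, so $g\le 6h$ throughout.

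*Completion of side $j$.* A link made when $d>0$ lowers $t+2d$ by one, and lowers the subtracted term in (1) by at most $1/6$. During the absorptions, $t+2d\le t+2(N-b_j)\le22h$. ∎

### 4.3 Failed tests

A failed test closes a cycle with an odd number of red edges. We now arrange that this cycle is short, and that two failures give disjoint cycles.

*Proof of Theorem 1.* We may assume that $n$ is large. Let $L=\lceil\sqrt n\rceil$, and let $N$ be the least multiple of 8 with $N\ge n+20L$. The strategy performs at most $11N/4\le3n$ operations.

**Roots and blocks.** Builder takes two free vertices, the *anchors*, and joins both to $16L$ other free vertices. Some $4L$ of these receive the same ordered pair of colors. He places them on side 1, and places the anchors so that the edges to these vertices are consistent. These $4L$ vertices are the *roots* of side 1. The roots of side 2, obtained below, will also be joined consistently to every anchor in use.

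Each root starts its own *block*. Every working path starts at an unused root, and vertices placed through an edge at $u_j$ enter the block of $u_j$. After every $L$ operations Builder starts new working paths and keeps the old ones as blue paths. So $4L$ roots per side suffice, with room for one extra restart.

To obtain roots on side 2, he repeats Probe(1) before Stage I. A blue answer is recorded as usual. A red answer is not recorded in any counter, and he tests the new vertex against the anchors. If it passes, he removes it from its block, where it is a leaf, and makes it a root. He continues until side 2 has $4L$ roots. If side 1 becomes ready earlier, these roots are not needed.

An operation places at most three vertices. Thus the blocks are disjoint, each has at most $3L+2\le5L$ vertices, and each is connected by consistent edges.

**A failure.** Suppose the test of an edge $e$ fails. Let $U$ consist of the at most two blocks meeting $e$, together with one anchor in use. If $e$ contains an anchor, we take that one. The set $U$ is connected by consistent edges, so $e$ lies on a cycle in $U$ whose other edges are consistent.

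This cycle changes sides an even number of times. With the single exception of $e$, its edges are red exactly when they change sides. So it has an odd number of red edges, and Observation 4 gives a wish triangle in $U$ within $O(L)$ rounds.

Builder deletes $U$ from all his structures and updates the counters as if the test had succeeded. After the first failure he starts new working and collecting paths, and continues with the remaining anchor. Deleted vertices stay in the counters, and a Link of a deleted loose vertex is recorded but not played. The counters therefore evolve as in a game without failures, so Lemma 8 applies.

Up to and including the second failure, at most $20L$ counted vertices are deleted. Also, there are $O(L)$ blue paths, and only $O(L)$ rounds are not recorded in $t$.

**The end of the game.** Suppose side $j$ is completed before a second failure. Builder joins its paths into a cycle by $O(L)$ tests, starting again if the first failure occurs here. Unless a second test fails, he gets a blue cycle of length between $N-20L\ge n$ and $N+4L\le 3n$. He then applies Lemma 3(a).

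If a second test fails at any time, the two sets $U$ are disjoint. Builder then has two disjoint wish triangles. Disjoint from them and from each other, he has the reserve and $O(L)$ blue paths covering at least $b_1+b_2-20L$ vertices. He applies Lemma 7 with $d$ as in Lemma 8, and (1) bounds the total cost.

In both cases the game lasts at most $\frac{11}{4}N+O(L+k)=\frac{11}{4}n+O(\sqrt n+k)$ rounds. ∎

## 5 Odd cycles vs connected graphs

We now prove Theorem 2, with notation independent of Section 4. Let $n$ be large, $K=\lceil\sqrt n\rceil$ and $h=(n-CK)/7$, where $C$ is a large constant. We write $x\lesssim y$ for $x\le y+O(K)$. The implied constants will not depend on $C$, so we may choose $C$ so that $x\lesssim7h$ always implies $x<n$.

As in [1], Painter keeps every component split into two *classes*, with blue edges inside the classes and red edges between them. Then no red odd cycle appears. A free vertex counts as a component with one empty class.

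The color of an edge within a component is determined. For a *joining edge*, one between two components, the two colors correspond to the two ways of pairing up the classes. From now on we count only joining edges. They form a forest, and $t$ denotes their number. A copy of $H$ contains fewer than $n$ of them, so we are done if $t$ ever exceeds $3n$.

The *core* is the component of some fixed vertex, and its classes are called sides 1 and 2. Any other component with an edge is a *gadget*. We may assume that whenever a gadget gets more than $K$ vertices, Builder's next move joins it to the core. Indeed, Painter can imagine these moves, and there are only $O(K)$ of them while $t\le3n$. Consequently, one move changes each quantity below by $O(K)$.

Let side $j$ of the core have $c_j$ vertices and $e_j$ blue joining edges. Call it *safe* if $c_j<n$ or $t-e_j\gtrsim12h$. A blue $H$ must lie in one side $j$ of the core, and then at least $e(H)+t-e_j$ rounds have been played. So it suffices to keep both sides safe at all times.

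### 5.1 Orientations

Painter may *orient* a gadget, that is, assign its classes to sides 1 and 2. The core is always oriented. Orientations are inherited when components are joined, and two oriented components are always joined so that their orientations agree.

For an unoriented component $D$, let $y(D)$ be the size of its smaller class. Its *surplus* is the difference between the sizes of its classes. A gadget is *plain* if all its joining edges are red. A component is *two-sided* if it is the core or both its classes are nonempty, and *one-sided* otherwise.

Let $v_j$ and $b_j$ count the vertices and the blue joining edges on side $j$ of all oriented components. Let $q$ be the number of two-sided gadgets and $\omega$ the number of oriented gadgets. Put
$$s_j=v_j+\sum_{D\text{ unoriented}}y(D),\qquad \Gamma_j=s_j+b_j+q,\qquad \Pi_j=s_j-b_j-q.$$
No joining edge decreases $s_j$. Since $c_j\le s_j$, side $j$ is safe whenever $s_j\lesssim 7h$.

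Painter *protects side $j$* when she pairs the smaller class of an unoriented component with side $j$ of the other component, or with the smaller class of the other component if that one is unoriented too. If an unoriented component of surplus 0 is involved, she uses red. Protecting side $j$ leaves $s_j$ unchanged.

**Lemma 9.** *Suppose that every oriented gadget is two-sided and every unoriented gadget is plain or one-sided. If $s_1,s_2\lesssim7h$ and $\Pi_2\ge5h$, then Painter can keep both sides safe from now on.*

*Proof.* She protects side 2 while $s_1<7h$, and side 1 afterwards. If two unoriented components form a two-sided gadget that is not plain, she orients it with its smaller class on the protected side. This preserves the assumptions on gadgets. We have $s_1\lesssim7h$ throughout and $s_2\lesssim7h$ in the first period. It remains to check side 2 in the second period.

We claim that $\Pi_2$ never decreases. An oriented component contributes to $s_2-b_2$ the number of blue trees, including single vertices, on its side 2. An unoriented component $D$ contributes $y(D)$, which is at most the number of blue trees in either of its classes. There are three kinds of joins.

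- Joining two two-sided components lowers $q$ by one and $s_2-b_2$ by at most one.
- Joining a one-sided and a two-sided component preserves $q$. It does not lower $s_2-b_2$, because a blue edge on side 2 requires the one-sided component to bring its own tree to that side.
- Two one-sided components form a one-sided component, and $\Pi_2$ is unchanged.

Counting edges component by component gives $t\ge s_1+s_2-q-1$. Hence in the second period
$$t-e_2\ge t-b_2\ge s_1+\Pi_2-1\ge12h-1. \qquad∎$$

### 5.2 Painter's strategy

#### Stage I

This stage lasts while $\Pi_j<5h$ and $\Gamma_j<9h$ for both $j$. Since $2s_j=\Gamma_j+\Pi_j$, we have $s_1,s_2\lesssim7h$ up to its end, so both sides are safe. All gadgets will be plain and unoriented. Put
$$A_j=2b_{3-j}+9b_j-4s_{3-j}+s_j+3q .$$
Painter follows three rules.

1. A joining edge that misses the core is red. So is an edge joining the core to a gadget of surplus at most 1.
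2. Suppose the core is joined to a gadget of surplus at least 2. Let $\Delta_j$ be the total change of $A_j$ over the earlier moves of this kind. She protects a side $j$ with $\Delta_j\ge \Delta_{3-j}$.
3. Suppose side $j$ of the core is joined to a free vertex. Let $r_j$ and $\beta_j$ count the earlier edges of this kind at side $j$ that were colored red and blue, respectively. She uses blue exactly when $2\beta_j<r_j-h$.

**Lemma 10.** *At the end of Stage I we have $A_1,A_2\lesssim h$.*

*Proof.* Initially $A_j=O(1)$. An edge missing the core raises $s_1$ and $s_2$ equally. It raises $q$ only if it joins two free vertices, and then $s_1,s_2,q$ all grow by one. Attaching a gadget of surplus at most 1 by a red edge changes $A_j$ by at most $1-3$. So Rule 1 never raises $A_j$.

Under Rule 2 with surplus $d\ge2$, the sum $A_1+A_2$ changes by at most $11-3d-6<0$. For the protected side, $A_j$ changes by at most $9-4d-3<0$. Thus $\Delta_1+\Delta_2\le0$ at all times. In each such move the larger $\Delta_j$ decreases, while the smaller is nonpositive and changes by $O(K)$. Hence $\Delta_1,\Delta_2\lesssim0$.

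In this stage $\Pi_j$ never decreases, because an increase of $q$ or $b_j$ comes with an increase of $s_j$ or a decrease of $q$. Each edge counted by $r_j$ raises $\Pi_{3-j}$ by one, so $r_j\lesssim5h$. Rule 3 gives $2\beta_j=\max\{r_j-h,0\}+O(1)$. The moves under this rule therefore change $A_2$ by
$$(r_1-2\beta_1)+(10\beta_2-4r_2)\le h+\max\{r_2-5h,0\}+O(1)\lesssim h.$$
The same holds for $A_1$. ∎

If Stage I ends with some $\Pi_j\ge5h$, Painter applies Lemma 9, with the sides exchanged if necessary. Otherwise we may assume that $\Gamma_2\ge9h$. Define
$$f=s_1-b_2-\omega,\qquad z=b_1+b_2+\omega-s_2 .$$
At this moment $\omega=0$, so $2(z-2f)=A_2-3\Gamma_2\lesssim-26h$. Hence
$$\Gamma_2\lesssim 9h,\qquad z-2f\lesssim-13h. \tag{4}$$
We also have
$$z\lesssim-3h. \tag{5}$$
For $f\le5h$ this follows from (4). For $f>5h$ it follows from $z=\Gamma_1-\Gamma_2+s_1-2f$, since $\Gamma_1\lesssim\Gamma_2$ and $s_1\lesssim 7h$.

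In Stages II and III the unoriented gadgets are exactly the plain ones. We first show that these stages preserve (5) and keep side 2 safe. Stage IV, which may interrupt either of them, takes care of side 1.

#### Stage II

This stage lasts while $f<5h$ and $\Pi_2<5h$. If a plain gadget of surplus 1 is joined to a two-sided component, Painter uses red. In all other cases she protects side 2. When a blue edge joins two unoriented components, she orients the result with its smaller class on side 2. In particular, every one-sided gadget lies on side 1.

**Lemma 11.** *In Stage II neither $\Gamma_2$ nor $z-2f$ increases.*

*Proof.* Note that $z-2f=b_1+3b_2+3\omega-s_2-2s_1$. A red edge does not increase this expression.

Consider a blue edge, and let $i\in\{0,1,2\}$ be the number of unoriented components that it joins. Then $\omega$ changes by $i-1$, and $s_1$ grows by the total surplus of these components. Each surplus is at least 1. So for an edge on side 1 the change is at most $1+3(i-1)-2i\le0$. For an edge on side 2 both components are two-sided, so each surplus is at least 2. The change is then at most $3+3(i-1)-4i\le0$.

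As for $\Gamma_2$, joining two two-sided components lowers $q$ by one and raises $s_2+b_2$ by at most one. Every other join leaves $s_2$, $b_2$ and $q$ unchanged. ∎

Thus (4) holds up to the end of the stage. Since $f,\Pi_2\lesssim5h$ whenever a move is made in it, we get (5) and $s_2\lesssim7h$. In particular, side 2 is safe.

Suppose the stage ends with $f<5h$, so that $\Pi_2\ge5h$. Painter forgets the orientations of the one-sided gadgets. This preserves $s_2$ and $\Pi_2$. There are at least $\omega-q$ such gadgets, so the new value of $s_1$ is at most
$$s_1-\omega+q=f+s_2-\Pi_2\lesssim7h.$$
She finishes by Lemma 9.

#### Stage III

Now $f\ge5h$. Painter uses red for every joining edge, except between two oriented components, where she has no choice. A join of the latter kind lowers $\omega$ by one and adds at most one blue edge. Hence $f$ does not decrease and $z$ does not increase, so (5) persists.

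The oriented components have $v_1+v_2-\omega-1$ joining edges, and a plain gadget $D$ has at least $y(D)$. Therefore
$$t-e_2\ge s_1+v_2-\omega-1-b_2\ge c_2+f-1.$$
If $c_2\ge n$, this is at least $12h-1$. So side 2 is safe.

#### Stage IV

Put $F_j=t-c_j-e_j$, and note that side $j$ is safe if $F_j\gtrsim5h$. Let $\rho$ be the number of red joining edges plus the number of plain gadgets of surplus 0. At all times
$$F_1+F_2\ge\rho-1. \tag{6}$$
Indeed, the core contributes its number of red joining edges minus one to the left side, and each gadget contributes twice its number of joining edges.

In Stages II and III the oriented components have $v_1+v_2-\omega-1-b_1-b_2$ red joining edges, and a plain gadget $D$ contributes at least $2y(D)$ to $\rho$. Hence $\rho\ge s_1-z-1$. By (5), $\rho\gtrsim10h$ whenever $s_1\ge7h$. In view of (6), side 1 is safe in these stages as long as $s_1<7h$ or $F_1>F_2$.

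Painter switches from Stage II or III to Stage IV at the first moment when $s_1\ge7h$ and $F_1\le F_2$. Then $\rho\gtrsim10h$. Either Stage I has just ended or one of the two inequalities has just become true, so
$$s_1\lesssim7h\qquad\text{or}\qquad |F_1-F_2|=O(K).$$
She forgets the orientations of all gadgets, which does not increase $s_1$.

Under the rules below, every joining edge at a plain gadget of surplus 0 is red. Two such gadgets merge into another one, so $\rho$ never decreases. By (6), $F_1+F_2\gtrsim10h$ for the rest of the game.

If $s_1\lesssim7h$, Painter protects side 1 for as long as $F_1<F_2$. During this time $s_1\lesssim7h$ and $F_2\gtrsim5h$, so both sides are safe. If this period ends, then $|F_1-F_2|=O(K)$.

It remains to maintain $|F_1-F_2|=O(K)$, because then $F_1,F_2\gtrsim5h$. Define the *weight* of a class as its number of vertices plus its number of blue joining edges. Then $|F_1-F_2|$ is the difference between the weights of the two sides of the core.

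Painter uses red for joining edges that miss the core, and for edges attaching a component whose classes have equal weight. When any other component is attached to the core, she puts its heavier class on the lighter side. The new edge adds at most one to a weight, so the lighter side gains at least as much as the heavier one. Both gain $O(K)$, so the difference stays $O(K)$.

Thus both sides are always safe. The game lasts at least $e(H)+12h-O(K)=e(H)+\frac{12}{7}n-O(\sqrt n)$ rounds, which proves Theorem 2. ∎

## 6 Future work

For fixed odd $k$, every limit point of $\tilde r(C_k,C_n)/n$ lies between $19/7$ and $11/4$. We have no reason to believe that either end of this interval is the true value. As noted in [4], even the existence of the limit is open.

**Problem 12.** *Does $\lim_{n\to\infty}\tilde r(C_k,C_n)/n$ exist for every odd $k\ge3$? If so, what is its value, and does it depend on $k$?*

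A dependence on $k$ is conceivable. Our Painter avoids all red odd cycles, while our Builder must also guard against a Painter who creates some of them late in the game. Any two leaves of a red star must be joined in blue when $k=3$, but not when $k\ge5$, so this option may be worth more to her for larger $k$.
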